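\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ve}{\varepsilon}
\newcommand{\mudl}{\mu_k^{\mathrm{dl}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[A short proof of complex eigenvalue splitting]
{A short proof of complex eigenvalue splitting for the Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirota and Wittsten proved that the eigenvalues of the semiclassical Dirac (or Zakharov-Shabat) operator with a symmetric analytic double-lobe potential come in exponentially close pairs, split along the imaginary axis if the potential is even and across it if the potential is odd. We give a short, self-contained proof, with the same hypotheses and the same error term. Parity reduces the problem to one lobe on a half-line, with a boundary parameter $\tau=\pm1$ or $\tau=\pm i$. One WKB solution, evaluated at three real points, then gives an exact quantization condition for every $\tau$. Their theorem on single-lobe potentials follows from the same condition.
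\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{evp}
P(h)u=\lambda u,\qquad
P(h)=\begin{pmatrix}-hD_x&iV(x)\\ iV(x)&hD_x\end{pmatrix},\quad D_x=-i\partial_x,
\end{equation}
in $L^2(\R;\C^2)$, where $V$ is real and analytic and $h>0$ is small. Zakharov and Shabat \cite{ZS} used this non-selfadjoint Dirac operator to integrate the focusing nonlinear Schr\"odinger equation with initial datum $V$. Its eigenvalues in the upper half-plane correspond to solitons, and the purely imaginary ones to solitons at rest.

Klaus and Shaw \cite{KS1,KS2} showed that a nonnegative integrable potential with a single hump has only imaginary eigenvalues, and that this can fail when there are two humps. Semiclassical quantization conditions were obtained by Fujii\'e and Wittsten \cite{FW} on the circle and by Fujii\'e and Kamvissis \cite{FK} for bell-shaped potentials. Hirota and Wittsten \cite{HW} then found that two symmetric lobes produce a tunneling effect like that of the Schr\"odinger double well \cite{LL,HS,GG}, except that the direction of the splitting depends on the parity of $V$. Later, Hatzizisis and Kamvissis \cite{HK} derived Bohr-Sommerfeld rules for smooth positive potentials with several humps, following Yafaev \cite{Ya} and assuming that the eigenvalues are imaginary. See \cite{FHK} for a recent survey.

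The only proof of the splitting theorem that we know of is the original one. It uses the exact WKB method \cite{GG,FLN} on a Riemann surface. Eight WKB solutions, together with two central solutions modeled on \cite{MBRS}, are connected to give a quantization condition for two arbitrary lobes, and this is then specialized to the symmetric case. We bypass that condition. Our proof uses one lobe, one WKB solution and a leading-order estimate. It needs no WKB series, Stokes diagrams, changes of sheet or special functions, and it quotes nothing beyond basic complex analysis and linear differential equations.

\subsection{Statement of results}

Fix $\mu_0>0$, write $\lambda=i\mu$, and let $B_r=\{\mu\in\C:|\mu-\mu_0|<r\}$. The hypotheses are those of \cite{HW}:
\begin{itemize}
\item[(i)] $V$ is real on $\R$ and holomorphic in a complex neighborhood of $\R$;
\item[(ii)] $\limsup_{x\to\pm\infty}|V(x)|<\mu_0$.
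\end{itemize}

\begin{dfn}
We call $V$ a \emph{single-lobe} (respectively \emph{double-lobe}) potential near $\mu_0$ if $V^2-\mu_0^2$ has exactly two (respectively four) real zeros, all simple.
\end{dfn}

The zeros of $V^2-\mu^2$ are called turning points. For real $\mu$ near $\mu_0$, let $\beta(\mu)<\alpha(\mu)$ be the two largest real ones, and put
\[
I(\mu)=\int_{\beta(\mu)}^{\alpha(\mu)}(V(x)^2-\mu^2)^{1/2}\,dx.
\]
This action, like those below, extends holomorphically to a neighborhood of $\mu_0$. In Section \ref{sec:single} we recover \cite[Theorems 1.2 and 3.4]{HW}.

\begin{thm}\label{thm:single}
Let $V$ be a single-lobe potential near $\mu_0$. There are $\ve,h_0>0$ and, for $0<h\le h_0$, a holomorphic function $\Phi=I+O(h^2)$ on $B_\ve$, real for real $\mu$, such that $i\mu\in iB_\ve$ is an eigenvalue if and only if $\Phi(\mu)\in(\Z+\frac12)\pi h$. All these eigenvalues are purely imaginary.
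\end{thm}

For an even or odd double-lobe potential the real turning points are $\pm\beta$ and $\pm\alpha$. Both lobes have action $I$, and the action between them is
\[
J(\mu)=\int_{-\beta(\mu)}^{\beta(\mu)}(\mu^2-V(x)^2)^{1/2}\,dx.
\]
Section \ref{sec:sym} contains the proof of the main result, \cite[Theorem 1.4]{HW}.

\begin{thm}\label{thm:main}
Let $V$ be an even or odd double-lobe potential near $\mu_0$. There are $\ve,h_0>0$ and, for $0<h\le h_0$, an injective holomorphic function $\tilde I=I+O(h^2)$ on $B_{2\ve}$, real for real $\mu$, with the following properties. Each root $\mudl\in B_{2\ve}$ of
\begin{equation}\label{bs}
\tilde I(\mu)=(k+\tfrac12)\pi h,\qquad k\in\Z,
\end{equation}
is real and gives rise to two eigenvalues $i\mu_k^\pm$, and every eigenvalue in $iB_\ve$ arises in this way. Uniformly in $k$:
\begin{itemize}
\item[$(1)$] If $V$ is even, then $\mu_k^\pm\in\R$ and
\[
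i\mu_k^\pm-i\mudl=\pm ie^{-J(\mudl)/h}\bigg(\frac{h}{2I'(\mudl)}+O(h^2)\bigg).
\]
\item[$(2)$] If $V$ is odd, then $\mu_k^-=\overline{\mu_k^+}\notin\R$ and
\[
i\mu_k^\pm-i\mudl=\pm e^{-J(\mudl)/h}\bigg(\frac{h}{2I'(\mudl)}+O(h^2)\bigg).
\]
\end{itemize}
In case $(1)$ the splitting is thus exactly vertical and every eigenvalue in $iB_\ve$ is purely imaginary. In case $(2)$ it is exactly horizontal and none is.
\end{thm}

These properties do not determine $\tilde I$ uniquely. The appendix, which is not used elsewhere, shows that the theorem also holds with the reference points as they are defined in \cite{HW}.

The idea of the proof is as follows. In Section \ref{sec:wkb} we start a solution $w$ at a point above the lobe and estimate it, with relative error $O(h)$, at three real points. Its direction at $x=0$ is described by a number $\rho=O(h)$, which the estimate does not resolve. For real $\mu$, however, the splitting depends to leading order only on $\im\rho$. This is essentially the Wronskian of $w$ and $\bar w$, which can be evaluated inside the lobe without cancellation.

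The ingredients are classical, and our contribution is the way they are combined. Going around turning points in the complex plane is due to Zwaan \cite{Zw}, and exploiting the conserved Wronskian of a solution and its conjugate in this setting goes back at least to Kemble \cite{Ke}. For estimates along progressive paths see Olver \cite{Ol} and Fedoryuk \cite{Fe}; the latter also applies the complex WKB method to Schr\"odinger wells. The use of parity is standard for double wells \cite[\S50]{LL}. The frame \eqref{frame} is, up to normalization, that of \cite{FLN}, and the involution $*$ is used as in \cite{MBRS,HW}.

\section{WKB analysis}\label{sec:wkb}

Throughout, $B$ is a disc centered at $\mu_0$ and independent of $h$, which we shrink finitely many times. Estimates are uniform for $\mu\in B$ and small $h$, and $C,d$ denote positive constants.

\subsection{The system and its symmetries}

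In terms of $v=(f,g)=(u_1+u_2,u_1-u_2)$, regarded as a column vector, \eqref{evp} reads
\begin{equation}\label{sys}
hv'=Av,\qquad A=\begin{pmatrix}0&\mu+V\\ \mu-V&0\end{pmatrix}.
\end{equation}
So $i\mu$ is an eigenvalue if and only if \eqref{sys} has a nonzero solution in $L^2(\R)$. The Wronskian $\W(v_1,v_2)=\det(v_1,v_2)$ of two solutions is constant in $x$. For a function $F$ of $\mu$ we write $F^*(\mu)=\overline{F(\bar\mu)}$. If $v=(f,g)$ solves \eqref{sys} on $\R$ for $\mu\in B$, then so does $v^*$. Moreover,
\begin{equation}\label{refl}
\begin{aligned}
(g(x),f(x))&\quad\text{solves \eqref{sys} with potential }-V(x),\\
(f(-x),-g(-x))&\quad\text{solves \eqref{sys} with potential }V(-x).
\end{aligned}
\end{equation}
By the first rule we may assume that $V>0$ on $(\beta,\alpha)$. Fix real points
\[
a<\beta(\mu_0)<c<\alpha(\mu_0)<b,
\]
taking $a=0$ in the setting of Theorem \ref{thm:main}. For real $\mu\in B$ we then have $V>\mu$ on $(\beta,\alpha)$ and $|V|<\mu$ on $[a,\beta)\cup(\alpha,\infty)$. Put
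\[
S(\mu)=\int_a^{\beta(\mu)}(\mu^2-V(x)^2)^{1/2}\,dx,
\]
and take $B$ so small that $\re S\ge d$ on $B$.

\subsection{Progressive paths}

Choose a rectangle $R=[a,b]+i[0,\delta_0]$ so thin that $V$ is holomorphic near $R$ and, for real $\mu\in B$, the only turning points in $R$ are $\beta$ and $\alpha$. For such $\mu$, define on the simply connected set $R\setminus\{\beta,\alpha\}$
\begin{equation}\label{frame}
H=\bigg(\frac{\mu+V}{\mu-V}\bigg)^{1/4},\qquad \kappa=(\mu-V)H^2,\qquad e_\pm=(H,\pm H^{-1}),
\end{equation}
with $H(b)>0$. Then $\kappa^2=\mu^2-V^2$ and
\begin{equation}\label{eig}
Ae_\pm=\pm\kappa e_\pm,\qquad e_\pm'=(H'/H)e_\mp,\qquad \det(e_+,e_-)=-2.
\end{equation}
Passing above a turning point from right to left increases $\arg(\mu-V)$ by $\pi$. On the real axis we therefore have
\begin{equation}\label{table}
\begin{array}{c|ccc}
&[a,\beta)&(\beta,\alpha)&(\alpha,b]\\ \hline
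H/|H|&-i&e^{-i\pi/4}&1\\
\kappa/|\kappa|&-1&i&1
\end{array}
\end{equation}

\begin{lem}\label{lem:paths}
Let $\mu=\mu_0$ and $z=c+i\delta$, with $\delta>0$ small. For each $p\in\{a,b,c\}$ there is a smooth path $\gamma_p:[0,1]\to R\setminus\{\beta,\alpha\}$ from $z$ to $p$ on which $\re(\kappa(\gamma_p)\dot\gamma_p)>0$.
\end{lem}

\begin{proof}
For $p=c$ the vertical segment works, since $\kappa(c)=i|\kappa(c)|$. For $p=a,b$ we take the reverse of the path
\[
x(s)=p+(c-p)s+i\delta s^M,\qquad 0\le s\le1.
\]
With $q(s)=\mu_0^2-V(p+(c-p)s)^2$, Taylor expansion in $\delta$ gives
\begin{equation}\label{taylor}
\big(\kappa(x)\dot x\big)^2=(c-p)^2q+i\delta(c-p)s^{M-1}(sq'+2Mq)+O(\delta^2).
\end{equation}
There is $s_0\in(0,1)$ such that $q>0$ on $[0,s_0)$, $q<0$ on $(s_0,1]$, and $q'(s_0)<0$. Fix an integer $M\ge2$ so large that $sq'+2Mq<0$ on $[s_0,1]$, and hence on $[s_1,1]$ for some $s_1\in(0,s_0)$. For small $\delta$, \eqref{taylor} has positive real part on $[0,s_1]$ and nonzero imaginary part on $[s_1,1]$. It thus avoids $(-\infty,0]$, so $\re(\kappa(x)\dot x)$ never vanishes. At $s=0$ this quantity equals $\kappa(p)(c-p)$, which is negative by \eqref{table}.
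\end{proof}

Fix these three paths. On their union, $H$ and $\kappa$ extend holomorphically to $\mu\in B$, and $\re(\kappa(\gamma_p)\dot\gamma_p)\ge d$ by continuity. Put
\[
\phi_p=\int_{\gamma_p}\kappa\,dx,\qquad \psi_p=\phi_p-\phi_a,\qquad N=iH(a),\qquad n_\pm=(N,\pm N^{-1}).
\]
Then $e_+(a)=-in_-$ and $\det(n_+,n_-)=-2$. For real $\mu$ we have $N>0$, and Cauchy's theorem gives $\psi_p=\int_a^p\kappa\,dx$ along the real axis. So \eqref{table} yields
\begin{gather}
\psi_b-\psi_b^*=2iI,\qquad \psi_c+\psi_c^*=-2S,\label{phases}\\
n_\pm^*=n_\pm,\qquad e_\pm(b)^*=e_\pm(b),\qquad \det(e_+(c),e_+(c)^*)=-2i,\label{vectors}
\end{gather}
first for real $\mu$, and then on $B$ by analytic continuation.

\subsection{The WKB solution}

\begin{prop}\label{prop:w}
There is a solution $w$ of \eqref{sys}, holomorphic in $\mu\in B$, with
\begin{equation}\label{w}
w(a)=n_-+\rho n_+,\qquad w(p)=ie^{\psi_p/h}\big(e_+(p)+O(h)\big),\quad p=b,c,
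\end{equation}
where $\rho=O(h)$. The solutions $w$ and $w^*$ are linearly independent, and
\begin{equation}\label{key}
\rho-\rho^*=ie^{-2S/h}(1+O(h)).
\end{equation}
\end{prop}

\begin{proof}
Let $w_0$ be the solution with $w_0(z)=e_+(z)$. It is holomorphic for $x$ near $R$ and $\mu\in B$. Along $x=\gamma_p(t)$ write $w_0=e^{\phi/h}(\xi e_++\eta e_-)$, where $\phi(t)=\int_0^t\kappa(\gamma_p)\dot\gamma_p\,ds$. Let $r=\frac{d}{dt}\log H(\gamma_p)$, a bounded function. By \eqref{eig},
\[
\dot\xi=-r\eta,\qquad \dot\eta+2h^{-1}\dot\phi\,\eta=-r\xi,\qquad \xi(0)=1,\quad\eta(0)=0.
\]
Since $\re\dot\phi\ge d$, the second equation gives
\[
|\eta(t)|\le\int_0^te^{-2d(t-s)/h}|r(s)\xi(s)|\,ds\le Ch\|\xi\|_\infty,
\]
and then the first gives $\|\xi-1\|_\infty\le Ch\|\xi\|_\infty$. Hence $\xi=1+O(h)$ and $\eta=O(h)$, that is,
\[
w_0(p)=e^{\phi_p/h}\big(e_+(p)+O(h)\big),\qquad p=a,b,c.
\]
In the basis $n_\pm$, the coefficient of $n_-$ in $w_0(a)$ is $-ie^{\phi_a/h}(1+O(h))$. Dividing $w_0$ by it, we obtain \eqref{w} with $\rho=O(h)$.

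Now evaluate $\W(w,w^*)$ at $a$ and at $c$. By \eqref{phases} and \eqref{vectors},
\[
-2(\rho-\rho^*)=\W(w,w^*)=e^{-2S/h}(-2i+O(h)),
\]
which proves the remaining claims.
\end{proof}

\subsection{The decaying solution}

Near infinity we need no asymptotics, only a version of Weyl's classical construction.

\begin{lem}\label{lem:y}
The solutions of \eqref{sys} in $L^2(b,\infty)$ are the multiples of a solution $y$ with $y(b)=e_-(b)+\sigma e_+(b)$, where $\sigma=\sigma^*$ is holomorphic on $B$ and $|\sigma|\le C$.
\end{lem}

\begin{proof}
For $v=(f,g)$ put $E(v)=\re(f\bar g)$. Since $\sup_{x\ge b}|V|<\mu_0$, every solution satisfies
\begin{equation}\label{energy}
h\frac{d}{dx}E(v)=(\re\mu-V)|f|^2+(\re\mu+V)|g|^2\ge d|v|^2,\qquad x\ge b.
\end{equation}
At $\mu_0$ we have $E(e_+(b))=1$, so $E(e_+(b)+se_-(b))>0$ for $\mu\in B$ and $|s|\le1/C$. Thus every nonzero vector with $E\le0$ is a multiple of $e_-(b)+\sigma e_+(b)$ for some $|\sigma|\le C$.

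For integers $j>b$ let $y_j$ be the solution with $y_j(j)=(1,0)$. By \eqref{energy}, $E(y_j)\le0$ on $[b,j]$. We can therefore rescale $y_j$ so that $y_j(b)=e_-(b)+\sigma_je_+(b)$, where $\sigma_j=\sigma_j^*$ is holomorphic and $|\sigma_j|\le C$. For each fixed $h$, Montel's theorem gives a subsequence of $\sigma_j$ with a holomorphic limit $\sigma$. The corresponding solution $y$ has $E(y)\le0$ on $[b,\infty)$, so \eqref{energy} gives $d\int_b^\infty|y|^2\,dx\le-hE(y(b))$. Finally, the Wronskian of two solutions in $L^2(b,\infty)$ is constant and integrable, hence zero.
\end{proof}

\section{Eigenvalues for a single lobe}\label{sec:single}

We now solve the eigenvalue problem on $[a,\infty)$. Evaluation at $b$ gives
\[
\W(y,w)=2ie^{\psi_b/h}G,\qquad G=1+O(h),
\]
with $G$ holomorphic. Since $y=y^*$, we also have $\W(y,w^*)=-2ie^{\psi_b^*/h}G^*$. Hence, by \eqref{phases},
\begin{equation}\label{ratio}
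\frac{\W(y,w)}{\W(y,w^*)}=-e^{2i\tilde I/h},\qquad\text{where}\quad \tilde I=I+\frac{h}{2i}\log\frac{G}{G^*}.
\end{equation}
Here and below $\log$ is the principal branch. Note that $\tilde I=\tilde I^*=I+O(h^2)$.

\begin{thm}\label{thm:qc}
Let $\tau$ be a constant, or more generally a holomorphic function on $B$ bounded uniformly in $h$, and put
\[
\Phi_\tau=\tilde I+\frac{h}{2i}\log\frac{1-\tau\rho^*}{1-\tau\rho}.
\]
Then $y(a)$ is a multiple of $n_++\tau n_-$ if and only if $\Phi_\tau(\mu)\in(\Z+\frac12)\pi h$. Moreover, $(\Phi_\tau)^*=\Phi_{\tau^*}$ and
\begin{equation}\label{shift}
\Phi_\tau-\tilde I=\tfrac12\tau he^{-2S/h}(1+O(h)).
\end{equation}
In particular, $\Phi_\tau=I+O(h^2)$.
\end{thm}

\begin{proof}
Let $v$ be the solution with $v(a)=n_++\tau n_-$. Evaluation at $a$ gives
\[
\frac{\W(v,w)}{\W(v,w^*)}=\frac{1-\tau\rho}{1-\tau\rho^*}.
\]
As $w,w^*$ is a basis of solutions, $v$ and $y$ are proportional exactly when this ratio equals the one in \eqref{ratio}, that is, when $e^{2i\Phi_\tau/h}=-1$. The identity $(\Phi_\tau)^*=\Phi_{\tau^*}$ follows from the definition. By \eqref{key},
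\[
\frac{1-\tau\rho^*}{1-\tau\rho}=1+\frac{\tau(\rho-\rho^*)}{1-\tau\rho}=1+i\tau e^{-2S/h}(1+O(h)),
\]
and this gives \eqref{shift} because $\re S\ge d$.
\end{proof}

To locate the roots, observe that $I'(\mu_0)=-\mu_0\int_\beta^\alpha(V^2-\mu_0^2)^{-1/2}\,dx<0$. Fix $\ve,d>0$ such that $B_{4\ve}\subset B$ and $\re I'\le-2d$ on $B_{4\ve}$.

\begin{lem}\label{lem:roots}
Let $\Phi$ and $\Psi$ be holomorphic on $B_{4\ve}$, both of the form $I+O(h^2)$, and let $h$ be small. Then $\Phi$ is injective on $B_{3\ve}$. For each $\nu\in B_{2\ve}$ the equation $\Phi(\mu)=\Psi(\nu)$ has a root $\mu\in B_{3\ve}$, and
\begin{equation}\label{newton}
\mu-\nu=\frac{\Psi(\nu)-\Phi(\nu)}{I'(\nu)+O(h^2)}=O(h^2).
\end{equation}
\end{lem}

\begin{proof}
By Cauchy's estimate, $\Phi'=I'+O(h^2)$ on $B_{3\ve}$. The difference quotient $(\Phi(\mu)-\Phi(\nu))/(\mu-\nu)$ is the mean of $\Phi'$ over $[\nu,\mu]$, so its real part is at most $-d$. This proves injectivity. It also shows that $|\Phi(\mu)-\Phi(\nu)|>|\Psi(\nu)-\Phi(\nu)|$ on the circle $|\mu-\nu|=Ch^2$ if $C$ is large. By Rouch\'e's theorem there is a root $\mu$ inside this circle, and for it the mean of $\Phi'$ is $I'(\nu)+O(h^2)$.
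\end{proof}

Write $\mu_{k,\tau}$ for the root of $\Phi_\tau(\mu)=(k+\frac12)\pi h$ in $B_{3\ve}$, when there is one. It is unique, so $(\Phi_\tau)^*=\Phi_{\tau^*}$ implies
\begin{equation}\label{conj}
\overline{\mu_{k,\tau}}=\mu_{k,\tau^*}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:single}]
Apply Lemma \ref{lem:y} to the potential $V(-x)$, with $-a$ in place of $b$, and reflect back by \eqref{refl}. The reflection interchanges $n_+$ and $n_-$. Hence the solutions in $L^2(-\infty,a)$ are those whose value at $a$ is a multiple of $n_++\tau n_-$, where $\tau=\tau^*$ is holomorphic and uniformly bounded. By Theorem \ref{thm:qc} we can take $\Phi=\Phi_\tau$, and the roots are real by \eqref{conj}.
\end{proof}

\section{Symmetric potentials}\label{sec:sym}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Now $a=0$, so $2S=J$. Write $y=(f,g)$. By \eqref{refl}, the solutions in $L^2(-\infty,0)$ are the multiples of $(f(-x),-g(-x))$ if $V$ is even, and of $(g(-x),-f(-x))$ if $V$ is odd. Taking the Wronskian with $y$ at $x=0$, we see that $i\mu$ is an eigenvalue if and only if
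\[
f(0)g(0)=0\quad(V\text{ even}),\qquad f(0)^2+g(0)^2=0\quad(V\text{ odd}).
\]
We have $n_++\tau n_-=((1+\tau)N,(1-\tau)N^{-1})$, and $N=1$ for odd $V$ since then $V(0)=0$. The condition therefore says that $y(0)$ is a multiple of $n_++\tau n_-$ with
\begin{equation}\label{tau}
\tau=\pm1\quad(V\text{ even}),\qquad \tau=\pm i\quad(V\text{ odd}).
\end{equation}
By Theorem \ref{thm:qc}, the eigenvalues in $iB_{3\ve}$ are exactly the numbers $i\mu_{k,\tau}$ with $\tau$ as in \eqref{tau}.

Since $\tilde I=\Phi_0$, the roots of \eqref{bs} are $\mudl=\mu_{k,0}$, and they are real by \eqref{conj}. By Lemma \ref{lem:roots}, if $\mu_{k,\tau}\in B_\ve$ then $\mudl$ exists and lies in $B_{2\ve}$. Conversely, if $\mudl\in B_{2\ve}$, the same lemma with $\Phi=\Phi_\tau$ and $\Psi=\tilde I$ shows that $\mu_{k,\tau}$ exists, and \eqref{newton} and \eqref{shift} give
\begin{equation}\label{split}
\mu_{k,\tau}-\mudl=-\tau e^{-J(\mudl)/h}\bigg(\frac{h}{2I'(\mudl)}+O(h^2)\bigg).
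\end{equation}
Set $\mu_k^\pm=\mu_{k,\mp1}$ for even $V$ and $\mu_k^\pm=\mu_{k,\pm i}$ for odd $V$. Multiplying \eqref{split} by $i$ gives the formulas in (1) and (2). By \eqref{conj}, the numbers $\mu_k^\pm$ are real in the even case and conjugate to each other in the odd case. In the odd case they are not real, by \eqref{split}.
\end{proof}

\appendix

\section{The choice of reference points}

Let $V$ be as in Theorem \ref{thm:main}, and put $\tau=1$ if $V$ is even and $\tau=i$ if $V$ is odd. The reference points of \cite{HW} are the roots of $\hat I=(k+\frac12)\pi h$, where $\hat I=\hat I^*=I+O(h^2)$ and $\varrho=1+O(h)$ are holomorphic functions for which the eigenvalue condition near $\mu_0$ takes the form
\begin{equation}\label{hw}
4\varrho^2\cos^2(\hat I/h)=\tau^2e^{-2J/h}\sin^2(I/h).
\end{equation}

\begin{prop}
Such pairs $\hat I,\varrho$ exist. For every such pair, Theorem \ref{thm:main} holds with $\hat I$ in place of $\tilde I$, after decreasing $\ve$ and $h_0$.
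\end{prop}

\begin{proof}
By Section \ref{sec:sym}, the eigenvalue condition is $\cos(\Phi_\tau/h)\cos(\Phi_{-\tau}/h)=0$. Put $\theta_\pm=(\Phi_{\pm\tau}-I)/h=O(h)$, and define $\theta=O(h)$ and $s$ by $\tan\theta_\pm=\tan\theta\pm s$. The involution $*$ fixes or interchanges $\theta_\pm$, so $\theta^*=\theta$. By \eqref{shift}, $s=\frac12\tau e^{-J/h}(1+O(h))$. With $\hat I=I+h\theta$, the addition formula gives
\[
\frac{\cos\theta}{\cos\theta_\pm}\cos(\Phi_{\pm\tau}/h)=\cos(\hat I/h)\mp s\cos\theta\,\sin(I/h).
\]
Multiplying these two identities yields \eqref{hw} with $\varrho=\tau e^{-J/h}/(2s\cos\theta)$.

Now let $\hat I,\varrho$ be any such pair, and let $\hat\mu_k$ be the root of $\hat I=(k+\frac12)\pi h$. By Lemma \ref{lem:roots} it is unique, hence real, and it lies within $O(h^2)$ of $\mudl$ and $\mu_{k,\pm\tau}$. At these four points the values of $\tau he^{-J/h}/(2I')$ therefore agree up to a factor $1+O(h)$. Let $\Delta$ be the value at $\hat\mu_k$. At $\mu=\mu_{k,\pm\tau}$, both $I/h$ and $\hat I/h$ equal $(k+\frac12)\pi+O(h)$, so
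\[
\sin^2(I/h)=1+O(h),\qquad \cos^2(\hat I/h)=h^{-2}I'(\hat\mu_k)^2(\mu-\hat\mu_k)^2(1+O(h)).
\]
Thus \eqref{hw} gives $(\mu_{k,\pm\tau}-\hat\mu_k)^2=\Delta^2(1+O(h))$. By \eqref{split} we have $\mu_{k,-\tau}-\mu_{k,\tau}=2\Delta(1+O(h))$, which determines the signs of the square roots:
\[
\mu_{k,\pm\tau}-\hat\mu_k=\mp\Delta(1+O(h)).
\]
This is \eqref{split} with $\hat\mu_k$ in place of $\mudl$.
\end{proof}

\end{document}
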